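\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pd{\partial}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\m{\mu}
\def\n{\nu}
\def\s{\sigma}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf\Large The Holographic Renormalization Group and the Soft Dilaton
Theorem to All Orders in $\a'$}

\vskip 1cm

{\bf Abstract}
\end{center}

\begin{quote}
We determine when the holographic renormalization group of a metric-dilaton
background of the critical bosonic string is generated by the operator of the
soft dilaton theorem. For compact Riemannian slices of dimension $d>2$, with no
symmetry assumed, this happens to all orders in $\a'$, in some covariant scheme,
if and only if $d=4$ and the background is that of \'Alvarez and G\'omez with
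flat slices. Curved slices are excluded by a scheme independent anomaly
proportional to their Euler number. With a null holographic coordinate the
equivalence becomes an identity between gluon amplitudes, exact in $\a'$, on
every world sheet and for $2<d\leq 24$.
\end{quote}

\newpage

In the holographic description of a $d$-dimensional field theory
(\cite{holography}), a displacement along the extra coordinate acts as a change
of renormalization scale (\cite{rg}\cite{boer}). For a background
$ds^2=a^2(\rho)\,d\vec{x}_d^{\,2}+d\rho^2$ in which the only running scalar is
the dilaton $\Phi$, the displacement is generated by the Callan-Symanzik
operator
\be\label{cs}
a\frac{\pd}{\pd a}+\b_\Phi\frac{\pd}{\pd\Phi},\qquad
\b_\Phi\equiv a\frac{d\Phi}{da}.
\ee
String theory has an older scaling relation, the soft dilaton theorem
(\cite{ademollo}). Let $A(\kappa_1\ldots\kappa_n)$ be a gluon amplitude with
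momenta in $d$ flat dimensions, string length $l$ and open string coupling $g$.
Adding a suitably normalized dilaton of zero momentum gives
\be\label{sdt}
A(0;\kappa_1\ldots\kappa_n)=\cD A(\kappa_1\ldots\kappa_n),\qquad
\cD\equiv l\frac{\pd}{\pd l}-\frac{d-2}{4}\,g\frac{\pd}{\pd g}.
\ee
\'Alvarez and G\'omez observed in \cite{ag} that the two operators agree on the
background
\be\label{ag}
ds^2=\frac{\rho}{l_c}\,d\vec{x}_4^{\,2}+d\rho^2,\qquad \Phi=-\log\rho ,
\ee
which solves the sigma model equations to lowest order in $\a'\equiv l_s^2$.

They had already found that this particular profile requires $d=4$
(\cite{confining}). The background was later shown to receive $\a'$ corrections
(\cite{manjarin}). The soft theorem itself has been formulated in string field
theory (\cite{hata}) and carried to subsubleading order at all loops for closed
string tachyons (\cite{dmm}). As far as we know, however, its equivalence with
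the holographic flow has remained a lowest order comparison of two differential
operators on the solution (\ref{ag}).

This letter takes the equivalence further in three ways. We prove its converse
without assuming any symmetry. We then decide whether it survives the $\a'$
corrections, and find that the answer depends on the topology of the slices.
Finally we exhibit exact backgrounds on which it holds for the string amplitudes
themselves.

\medskip

Let us first state the equivalence for a general background. We normalize the
dilaton so that the closed string action is weighted by $e^{\Phi}$. The running
parameters are then $l=l_s/a$ and $g=e^{-\Phi/4}$, and (\ref{cs}) becomes
\be\label{csl}
-\Big(l\frac{\pd}{\pd l}+\frac{\b_\Phi}{4}\,g\frac{\pd}{\pd g}\Big).
\ee
This is $-\cD$ precisely when $\b_\Phi=2-d$.\footnote{In \cite{ag} the sign of
$\b_\Phi$ in (\ref{cs}) is reversed, and the identifications are $g=e^{-\Phi/2}$
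and $l\propto a^2$. The resulting operator is $-2$ times (\ref{csl}), so the
condition on the background is the same.} An arbitrary metric in $d+1$
dimensions, sliced along a spacelike direction, can be written
\be\label{adm}
ds^2=q_{\m\n}(x,\rho)\,dx^\m dx^\n+N^2(x,\rho)\,d\rho^2 .
\ee
Let a dot denote $N^{-1}\pd_\rho$, and let $K_{\m\n}=\frac12\dot q_{\m\n}$ be the
extrinsic curvature. The radial flow is the soft dilaton flow at every point if
it rescales the slices and has $\b_\Phi=2-d$, that is, if
\be\label{cond}
K_{\m\n}=k\,q_{\m\n},\qquad \dot\Phi=-(d-2)\,k ,
\ee
for some nowhere vanishing function $k(x,\rho)$. In other words, the dilaton runs
while the Einstein frame metric of the slices, $e^{2\Phi/(d-2)}q_{\m\n}$, stays
fixed. Throughout, $d>2$, the slices are connected, the tachyon and the
antisymmetric tensor vanish, and all other directions form a decoupled conformal
field theory.

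In minimal subtraction the conditions of conformal invariance are
(\cite{callan}; see section 2 of \cite{tseytlin} for the two-loop terms)
\begin{align}
E_{MN}&\equiv R_{MN}-\nabla_M\nabla_N\Phi+\frac{\a'}{2}Q_{MN}+O(\a'^2)=0,
\nonumber\\
E&\equiv\nabla^2\Phi+(\nabla\Phi)^2-c+\frac{\a'}{4}Q+O(\a'^2)=0,\label{beta}
\end{align}
where $Q_{MN}=R_{MABC}R_N{}^{ABC}$, $Q$ is its trace, and $c$ is proportional to
the central charge deficit. We need two facts about the higher terms. The
$L$-loop term is a covariant polynomial in the curvature, $\nabla\Phi$ and their
covariant derivatives, with $2L$ derivatives in all. Also, $E_{MN}=0$ implies to
all orders that $E$ is constant (\cite{curci}\cite{tseytlin}). A change of
{\em scheme} is a redefinition of the metric and dilaton by covariant polynomials
of the same kind, with $2j$ derivatives at order $\a'^j$, $j\geq1$.

We begin at lowest order, where the following converse of \cite{ag} holds.
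{\em Suppose either that $N=1$, or that $N$ is arbitrary, the slices are compact
Riemannian manifolds without boundary, and $(d-4)c\leq0$. Then a solution obeys
(\ref{cond}) if and only if $d=4$, $c=0$ and, after a change of $\rho$ and a
constant shift of $\Phi$,}
\be\label{rf}
ds^2=\rho\,\g_{\m\n}(x)\,dx^\m dx^\n+d\rho^2,\qquad \Phi=-\log\rho,\qquad
R_{\m\n}[\g]=0 .
\ee
The case $N=1$ is local and allows any signature and any $c$.

To prove this, let $D$ be the covariant derivative of $q$ and let the index $n$
denote the unit normal. When $K_{\m\n}=kq_{\m\n}$ the Gauss-Codazzi decomposition
reads
\begin{align*}
R_{\m\n}&=R_{\m\n}[q]-N^{-1}D_\m D_\n N-(\dot k+d\,k^2)q_{\m\n}, &
\nabla_\m\nabla_\n\Phi&=D_\m D_\n\Phi+k\dot\Phi\,q_{\m\n},\\
R_{n\m}&=-(d-1)\pd_\m k, &
\nabla_n\nabla_\m\Phi&=\pd_\m\dot\Phi-k\,\pd_\m\Phi,\\
R_{nn}&=-N^{-1}D^2N-d\,(\dot k+k^2), &
\nabla_n\nabla_n\Phi&=\ddot\Phi+N^{-1}DN\cdot D\Phi .
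\end{align*}
With $\dot\Phi=-(d-2)k$, the lowest order equations (\ref{beta}) become
\begin{align}
\pd_\m\big(k\,e^{-\Phi}\big)&=0,\label{e1}\\
D^\m\big(e^{\Phi}D_\m N\big)&=-Ne^{\Phi}\big(2\dot k+d\,k^2\big),\label{e2}\\
D^\m\big(Ne^{\Phi}D_\m\Phi\big)&=Ne^{\Phi}\big(c+(d-2)(\dot k+2k^2)\big),
\label{e3}\\
R_{\m\n}[q]-N^{-1}D_\m D_\n N-D_\m D_\n\Phi&=(\dot k+2k^2)\,q_{\m\n}.\label{e4}
\end{align}
The backgrounds (\ref{rf}) satisfy them with $k=1/(2\rho)$.

Conversely, take $N=1$. Equation (\ref{e2}) gives $k=2/[d(\rho+b(x))]$ for some
function $b$. By (\ref{e1}) the quantity
\be\label{aux}
\pd_\rho\log|k\,e^{-\Phi}|=\frac{d-4}{2}\,k
\ee
is independent of $x$. If $d\neq4$, then $k$, and with it $\Phi$, depends on
$\rho$ only. Equation (\ref{e3}) then says that $(d-2)(d-4)k^2=2c$, which is
impossible because $k$ is not constant. Hence $d=4$, and $ke^{-\Phi}$ is constant
by (\ref{aux}). Orienting $\rho$ so that $k>0$ and shifting $\Phi$, we have
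$q=e^{2\s}\g(x)$ and $\Phi=-2\s$, with $e^{2\s}=\rho+b$. In terms of $\g$,
equations (\ref{e3}) and (\ref{e4}) are
\[
-2e^{-2\s}\Box_\g\s=c,\qquad
R_{\m\n}[\g]=2\,\pd_\m\s\,\pd_\n\s+\g_{\m\n}\Box_\g\s ,
\]
and together they give
\[
R_{\m\n}[\g]=\frac{\pd_\m b\,\pd_\n b}{2(\rho+b)^2}
-\frac{c}{2}(\rho+b)\,\g_{\m\n}.
\]
The left side does not depend on $\rho$. Therefore $c=0$, $b$ is constant and
$\g$ is Ricci flat.

Now let $N$ be arbitrary and the slices compact. Add $2/(d-2)$ times (\ref{e3})
to (\ref{e2}) and integrate over a slice:
\[
\int\sqrt q\,Ne^{\Phi}\Big((4-d)k^2+\frac{2c}{d-2}\Big)=0 .
\]
By hypothesis the two terms do not have opposite signs, so $d=4$ and $c=0$.
Equation (\ref{e1}) gives $k=C(\rho)e^{\Phi}$, and so
$\dot k+2k^2=C'e^{\Phi}/N$. The integral of (\ref{e3}) now forces $C'=0$, and the
right sides of (\ref{e2}) and (\ref{e3}) both vanish. Multiplying these equations
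by $N$ and $\Phi$ respectively and integrating by parts shows that $N$ and $\Phi$
are constant on each slice. A change of $\rho$ sets $N=1$, which is the case
already treated.

\medskip

We turn to the $\a'$ corrections of the critical string, $c=0$. Solutions are now
formal power series in $\a'$, and $k$ is required not to vanish at leading order.
{\em For compact Riemannian slices, the condition (\ref{cond}) can hold through
order $\a'$ in some scheme only if the leading term is (\ref{rf}) with $\g$ flat.
If $\g$ is flat, there is a scheme in which (\ref{rf}), and hence (\ref{cond}),
holds to all orders.}

By the previous result the leading term must be (\ref{rf}). Consider an arbitrary
correction to it of order $\a'$, with any lapse and any dependence on $x$. Write
$K=q^{\m\n}K_{\m\n}$, let $K^T$ be the traceless part of $K_{\m\n}$, and put
\be
\theta\equiv\tfrac12K+\dot\Phi,\qquad
\b_\Phi\equiv\frac{4\dot\Phi}{K}=-2+\frac{4\theta}{K}.
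\ee
Thus (\ref{cond}) means $K^T=0$ and $\theta=0$. By the Gauss equation, the
Hamilton constraint $q^{\m\n}E_{\m\n}-E_{nn}-E=0$ reads, through order $\a'$,
\[
(K+\dot\Phi)^2-K_{\m\n}K^{\m\n}
=R[q]-2D^2\Phi-(D\Phi)^2+\a'\big(\tfrac14Q-Q_{nn}\big).
\]
In four dimensions the trace part of the left side has $\theta$ as a factor:
\be\label{ham}
\theta\,(\theta+K)=|K^T|^2+R[q]-2D^2\Phi-(D\Phi)^2
+\a'\big(\tfrac14Q-Q_{nn}\big).
\ee
The last term is to be evaluated on (\ref{rf}). Let $W$ be the Riemann tensor of
$\g$, which is traceless. In orthonormal frames the nonzero curvature components
are
\[
R_{abcd}=\frac{W_{abcd}}{\rho}
-\frac{\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}}{4\rho^2},\qquad
R_{anbn}=\frac{\delta_{ab}}{4\rho^2},
\]
so that, with $|W|^2=W_{abcd}W_{abcd}$,
\be\label{Q}
Q=\frac{|W|^2}{\rho^2}+\frac{5}{2\rho^4},\qquad Q_{nn}=\frac{1}{2\rho^4}.
\ee
Let $\langle\cdot\rangle$ be the average over a slice with the volume form of
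$\g$. In (\ref{ham}) the terms $\theta^2$, $|K^T|^2$ and $(D\Phi)^2$ are of order
$\a'^2$. At first order $D^2\Phi$ is a divergence, and so is $R[q]$, because the
unperturbed slice is Ricci flat. Since $K=2/\rho+O(\a')$, we obtain
\be\label{theta}
\langle\theta\rangle=\a'\Big(\frac{w}{8\rho}+\frac{1}{16\rho^3}\Big)+O(\a'^2),
\qquad w\equiv\langle|W|^2\rangle=\frac{32\pi^2\chi}{V}.
\ee
Here $V$ is the volume of $\g$, $\chi$ is the Euler number of the slice, and the
last equality is the Gauss-Bonnet theorem for a Ricci flat metric. Equivalently,
\be\label{anomaly}
\langle\b_\Phi\rangle=-2+\frac{8\pi^2\a'\chi}{V}+\frac{\a'}{8\rho^2}+O(\a'^2).
\ee

No change of scheme can alter the term proportional to $\chi$. At order $\a'$ a
redefinition is built from $R_{MN}$, $\nabla_M\nabla_N\Phi$,
$\nabla_M\Phi\nabla_N\Phi$ and their traces, and on (\ref{rf}) none of these
contains $W$. It therefore changes $q_{\m\n}$ and $N$ by factors of the form
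$1+\mathrm{const}\cdot\a'/\rho^2$, and shifts $\Phi$ by a constant times
$\a'/\rho^2$. This affects only the coefficient of $\rho^{-3}$ in (\ref{theta}).
If $\theta$ vanishes on an interval of $\rho$ in any scheme, then $w=0$, and $\g$
is flat.

Corrected solutions with $\chi\neq0$ do exist, and they provide a check on
(\ref{theta}). The four-dimensional identity
$W_{acde}W_{bcde}=\frac14|W|^2\delta_{ab}$ gives
$Q_{ab}=\frac14(Q-Q_{nn})\delta_{ab}$. Equations (\ref{beta}) are then solved
through order $\a'$ by $N=1$, $q=e^{2\s}\g$ and
\be\label{explicit}
\s=\frac12\log\rho+\a'\Big(\frac{w}{16}\log\rho+\frac{b(x)}{2\rho}
+\frac{7}{64\rho^2}\Big),\qquad
\Phi=-\log\rho-\a'\Big(\frac{b(x)}{\rho}+\frac{1}{4\rho^2}\Big),
\ee
where $4\,\Box_\g b=|W|^2-w$. Computing $\theta=\pd_\rho(2\s+\Phi)$ reproduces
(\ref{theta}).

It remains to treat flat $\g$, for which neither compactness nor signature
matters. Take $N=1$ and $q=e^{2\s(\rho)}\g$, and put $\Psi=\Phi+4\s$. By symmetry
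$E_{MN}=0$ has two independent components,
\be\label{ode}
\s''+\Psi'\s'=\ldots,\qquad \Psi''+4\s'^2=\ldots,
\ee
where the right sides collect the terms with two or more loops. With
$z=\a'/\rho^2$, insert
\[
\s=\tfrac12\log\rho+\sum_{j\geq1}\s_jz^j,\qquad
\Psi=\log\rho+\sum_{j\geq1}\Psi_jz^j .
\]
An $L$-loop term has $2L$ derivatives, so it equals $\rho^{-2}z^{L-1}$ times a
power series in $z$. At order $z^j$, with $m=2j$, equations (\ref{ode}) thus
express
\[
m^2\s_j-\tfrac12m\Psi_j\qquad\hbox{and}\qquad -4m\s_j+m(m+1)\Psi_j
\]
in terms of lower coefficients. The determinant of this linear system is
$m^2(m-1)(m+2)$, which is not zero, so there is a unique solution at every order.
On that solution $E$ is constant. It is also $\rho^{-2}$ times a series in $z$,
and therefore vanishes.

Now $y\equiv\a'(\nabla\Phi)^2=z+O(z^2)$ on the solution, so every power series in
$z$ is a power series in $y$. Set $\tilde\rho=e^{2\s}$. Both $\Phi+2\s$ and
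$(d\tilde\rho/d\rho)^2-1$ are series in $z$ without constant term. They define
power series $F$ and $H$, with numerical coefficients, by
\[
\Phi+2\s=-yF(y),\qquad (d\tilde\rho/d\rho)^2=1+yH(y).
\]
Regarding $y=\a'(\nabla\Phi)^2$ as a function of arbitrary fields, make the change
of scheme
\be\label{scheme}
\tilde\Phi=\Phi+yF(y),\qquad
\tilde G_{MN}=G_{MN}+\a'H(y)\,\nabla_M\Phi\nabla_N\Phi .
\ee
It maps our solution to $d\tilde s^2=\tilde\rho\,\g+d\tilde\rho^2$,
$\tilde\Phi=-\log\tilde\rho$, and this completes the proof. From
(\ref{explicit}), $F(0)=1/32$ and $H(0)=-7/16$. The use of such redefinitions to
make a leading order solution exact is due to Tseytlin (\cite{redef}). There is no
conflict with \cite{manjarin}: the background (\ref{ag}) is corrected in minimal
subtraction, and (\ref{scheme}) removes the corrections.

\medskip

So far, as in \cite{ag}, only operators have been compared. To compare the two
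equations we need gluon amplitudes at a definite value of the holographic
coordinate $u$, and hence physical gluons with an arbitrary profile $f(u)$. Insert
the gauge potential $f(u)B_M$ in the lowest order equation
$\nabla^M(e^{\Phi/2}F_{MN})=0$ of a space-filling brane. The coefficient of $f''$
is
\[
(\nabla u)^2B_N-(B\cdot\nabla u)\nabla_Nu .
\]
For a polarization not parallel to $du$, its vanishing requires $(\nabla u)^2=0$.
So the holographic coordinate has to be null, and we are led to the background
\be\label{wave}
ds^2=a^2(u)\,d\vec{x}_d^{\,2}+2\,du\,dv,\qquad a=(u/l_c)^{2/d},\qquad
\Phi=\Phi_0-(d-2)\log a ,
\ee
for $u>0$. We tensor it with a fixed conformal field theory of central charge
$24-d$, with a fixed conformal boundary condition. Open strings have Neumann
conditions along $x$, $u$ and $v$, and any Chan-Paton factors.\footnote{The $x^\m$
may be Euclidean, with complex null momenta, or may be continued to Minkowski
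signature. The argument is the same.}

{\em The background (\ref{wave}) is exact in $\a'$. On it, for any number of
gluons and on a world sheet with any number of boundaries and handles, invariance
under reparametrizations of the holographic coordinate is the soft dilaton theorem
(\ref{sdt}), including its dilaton emission term.} Amplitudes are understood here
as integrands, at fixed moduli of the world sheet and fixed distinct positions of
the gluons.

The background is a plane wave, and its exactness follows from the usual argument
(\cite{waves}), which we recall because it also applies to the gluons. The change
of coordinates $u\to\lambda u$, $v\to v/\lambda$ preserves the form of the metric
for arbitrary $a(u)$ and $\Phi(u)$. Consider a component of a covariant expression
with $j$ more lower $u$ indices than lower $v$ indices. Since nothing depends on
$v$, it must contain exactly $j$ derivatives $\pd_u$. The closed string fields have
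no other derivatives, so the only term of (\ref{beta}) that can survive is the
one-loop term of $E_{uu}$. With $\s=\log a$ it is
\[
E_{uu}=-d\,(\s''+\s'^2)-\Phi''=-(2\s''+d\,\s'^2)=0 .
\]

Next take the gauge potential $f(u)\,\epsilon_\m e^{i\kappa\cdot x}dx^\m$, with
$\kappa^2=\kappa\cdot\epsilon=0$, and apply the same counting to its linearized
beta function. The $\m$ component has no $u$ derivatives, so it is the flat space
expression and vanishes. The $v$ component has $j=-1$ and vanishes. The $u$
component, like any mixing with the open tachyon, is a $d$-dimensional scalar linear
in $\epsilon$, hence proportional to $\kappa\cdot\epsilon=0$. A term independent of
the gauge field can only be a function of $u$ times $du$, which is pure gauge.
Therefore
\be
V[f]=\oint f(u)\,g_{YM}(u)\,\epsilon_\m\,e^{i\kappa\cdot x}\,dx^\m
\ee
is a physical vertex operator to all orders in $\a'$, for every $f$. We take $f$
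smooth and of compact support in $u>0$. The factor $g_{YM}=g\,l^{(d-4)/2}$ gives the
gluon its canonical normalization, up to a constant, and is evaluated on the running
parameters
\be\label{running}
l(u)=l_s/a,\qquad g(u)=g_0\,a^{(d-2)/4},\qquad g_0=e^{-\Phi_0/4}.
\ee

In a correlator of these operators $v$ appears only in the term $\pd u\cdot\pd v$ of
the action, and it can be integrated out, as was done for closed tachyons on the
sphere in \cite{jofre}. The integral makes $u$ harmonic with zero normal derivative,
and so {\em constant} on any compact connected world sheet. The Jacobian is the
determinant of two free bosons. In perturbative language, there is no $uu$ propagator
and no vertex contains $v$, so the fluctuations of $u$ are never contracted. What is
left is the flat space path integral with the constant parameters (\ref{running}).
Dropping the factor $\int dv/(4\pi^2\a')$,
\be\label{local}
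\big\langle V[f_1]\ldots V[f_n]\big\rangle=\int du\,P(u)\,\cA(u),\qquad
\cA(u)=A\big(\kappa_1\ldots\kappa_n;\,l(u),g(u)\big),
\ee
where $P=f_1\cdots f_n$. Since $P$ is arbitrary, the amplitude at scale $u$ is
determined by correlators of physical operators. By (\ref{running}) it obeys the exact
Callan-Symanzik equation
\be\label{exactcs}
\Big(a\frac{\pd}{\pd a}+l_s\frac{\pd}{\pd l_s}
-\frac{d-2}{4}\,g_0\frac{\pd}{\pd g_0}\Big)\cA=0 .
\ee

Consider now the reparametrization generated by $\xi(u)\pd_u$, and write
$\xi=-\frac d2\,u\,s(u)$, so that $\xi\pd_u=-s\,a\pd_a$. It changes the background by
\be\label{lie}
\delta(ds^2)=-2s\,a^2d\vec{x}_d^{\,2}+2\xi'\,du\,dv,\qquad \delta\Phi=(d-2)\,s ,
\ee
and the profiles by $\delta P=\xi P'$. The terms in $s$ shift the dilaton at fixed
$d$-dimensional Einstein metric. Together with the change they induce in the factors
$g_{YM}$, they are the insertion of a dilaton with zero $d$-momentum and profile
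$s(u)$. This insertion does not contain $v$, so it localizes as before and contributes
$\int du\,P\,s\,\cA_{dil}$. Here $\cA_{dil}$ is the flat space amplitude
$A(0;\kappa_1\ldots\kappa_n)$ at the parameters (\ref{running}). The term in $\xi'$
makes $u+\xi$ the affine coordinate, so its only effect in (\ref{local}) is to replace
$du$ by $(1+\xi')du$. Invariance of the correlator thus reads
\[
0=\int du\,\big(P\,s\,\cA_{dil}+P\,\xi'\cA+\xi P'\cA\big)
=\int du\,P\,s\,\Big(\cA_{dil}+a\frac{\pd\cA}{\pd a}\Big).
\]
It holds for all profiles if and only if
\be\label{ward}
-a\frac{\pd\cA}{\pd a}=\cA_{dil}.
\ee
By (\ref{exactcs}) the left side is $\cD A$. The holographic renormalization group
equation (\ref{ward}) is therefore the soft dilaton theorem (\ref{sdt}), as claimed.
The homogeneous equation $\cD A=0$ used in \cite{ag} describes those quantities which
do not depend on the radial position.

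\medskip

The null and the spacelike backgrounds belong to one family. Add
$-\varepsilon\,(u/l_c)^{1-4/d}dv^2$ to the metric (\ref{wave}), keeping the dilaton. For
$\varepsilon>0$, completing the square and rescaling gives
\[
ds^2=\rho^{2p}d\vec{x}_d^{\,2}+d\rho^2-\rho^{2r}d\tau^2,\qquad
p=\frac{4}{d+4},\qquad r=\frac{d-4}{d+4}.
\]
Since $d\,p^2+r^2=1$ and $\Phi=(1-d\,p-r)\log\rho+\mathrm{const}$, this is one of
Mueller's lowest order solutions (\cite{mueller}), with $\rho$ spacelike. The direction
$\tau$ decouples only for $d=4$, where we recover (\ref{ag}). This explains how
(\ref{wave}) escapes our classification for other $d$. The two settings also differ in
that the spacelike equations fix $\b_\Phi$ up to a choice of branch, whereas in the null
case $\b_\Phi=2-d$ is a choice, after which the field equation fixes $a(u)$.

The anomaly has a simple meaning. In the scheme (\ref{scheme}), and on average over a
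slice, (\ref{anomaly}) replaces $\cD$ in the holographic flow by
\be
\cD+\frac{2\pi^2\a'\chi}{V}\,g\frac{\pd}{\pd g}+O(\a'^2).
\ee
The coefficient is positive for every curved Ricci flat slice, and equals
$48\pi^2\a'/V$ for $K3$. It does not decay at large $\rho$, although the curvature does,
because $\a'|W|^2/\rho^2$ scales in the same way as the radial kinetic terms.

We close with the limits of these results. Without compactness, a general lapse allows
further lowest order solutions of (\ref{cond}). For instance
$ds^2=\rho\,\g+e^{2\psi(x)}d\rho^2$, $\Phi=-\log\rho-\psi$ satisfies
(\ref{e1})--(\ref{e4}) whenever $R_{\m\n}[\g]=\pd_\m\psi\,\pd_\n\psi$ and
$\Box_\g\psi=0$; lifts of this kind were constructed in \cite{feinstein}. The series
(\ref{scheme}) is formal and says nothing about the singular region
$\rho\lesssim l_s$. We have used the soft theorem at exactly zero momentum, and its
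relation to the limit of small momentum is the subject of \cite{ademollo}\cite{dmm}.
Finally, (\ref{ward}) holds before integration over moduli. The tachyon and tadpole
divergences of that integration are those of the flat bosonic string, and their back
reaction on (\ref{wave}) has not been included.

\begin{thebibliography}{99}

\bibitem{holography} J. Maldacena, hep-th/9711200;
S. Gubser, I. Klebanov and A. Polyakov, hep-th/9802109;
E. Witten, hep-th/9802150.

\bibitem{rg} E. T. Akhmedov, hep-th/9806217;
E. \'Alvarez and C. G\'omez, hep-th/9807226;
V. Balasubramanian and P. Kraus, hep-th/9903190;
J. Erdmenger, hep-th/0103219.

\bibitem{boer} J. de Boer, E. Verlinde and H. Verlinde,
{\em On the Holographic Renormalization Group}, hep-th/9912012.

\bibitem{ademollo} M. Ademollo, A. D'Adda, R. D'Auria, F. Gliozzi, E. Napolitano,
S. Sciuto and P. Di Vecchia, {\em Soft Dilatons and Scale Renormalization in Dual
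Theories}, Nucl. Phys. B94 (1975) 221;
J. Shapiro, Phys. Rev. D11 (1975) 2937.

\bibitem{ag} E. \'Alvarez and C. G\'omez, {\em A Comment on the Holographic
Renormalization Group and the Soft Dilaton Theorem}, hep-th/0001016.

\bibitem{confining} E. \'Alvarez and C. G\'omez, {\em The Confining String from the
Soft Dilaton Theorem}, hep-th/9907158; see also {\em On the String Description of
Confinement}, hep-th/0003205.

\bibitem{manjarin} E. \'Alvarez and J. J. Manjar\'{\i}n, {\em Sigma Model Corrections
to the Confining Background}, hep-th/0010077.

\bibitem{hata} H. Hata, Prog. Theor. Phys. 88 (1992) 1197;
O. Bergman and B. Zwiebach, hep-th/9411047.

\bibitem{dmm} P. Di Vecchia, R. Marotta and M. Mojaza, {\em Multiloop Soft Theorem for
Gravitons and Dilatons in the Bosonic String}, arXiv:1808.04845; {\em On the multiloop
soft theorem of the dilaton in the bosonic string}, arXiv:1907.01036.

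\bibitem{callan} C. G. Callan, D. Friedan, E. J. Martinec and M. J. Perry,
Nucl. Phys. B262 (1985) 593.

\bibitem{tseytlin} A. A. Tseytlin, {\em On sigma model RG flow, ``central charge''
action and Perelman's entropy}, hep-th/0612296.

\bibitem{curci} G. Curci and G. Paffuti, Nucl. Phys. B286 (1987) 399.

\bibitem{redef} A. A. Tseytlin, {\em On field redefinitions and exact solutions in
string theory}, hep-th/9308042.

\bibitem{waves} D. Amati and C. Klim\v{c}\'{\i}k, Phys. Lett. B219 (1989) 443;
G. Horowitz and A. Steif, Phys. Rev. Lett. 64 (1990) 260.
For power law waves with a dilaton see G. Papadopoulos, J. Russo and A. A. Tseytlin,
hep-th/0211289. A null coordinate was used as the world sheet renormalization scale by
A. A. Tseytlin, Nucl. Phys. B390 (1993) 153, and holography for plane waves is discussed
by E. Kiritsis and B. Pioline, hep-th/0204004.

\bibitem{jofre} O. Jofre and C. N\'u\~nez, {\em Strings in Plane Wave Backgrounds
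Revisited}, hep-th/9311187.

\bibitem{mueller} M. Mueller, {\em Rolling radii and a time-dependent dilaton},
Nucl. Phys. B337 (1990) 37.

\bibitem{feinstein} A. Feinstein, K. E. Kunze and M. A. V\'azquez-Mozo,
{\em Curved dilatonic brane worlds}, hep-th/0105182.

\end{thebibliography}
\end{document}
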